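\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Primary frequency regulation beyond passivity: a necessary and sufficient decentralized stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which collections of generation and demand dynamics can be interconnected in an arbitrary lossless power network with uniform stability guarantees, given a bound on the total susceptance at each bus. The answer is a condition with one complex number per bus type and frequency, which can be checked by a second-order cone program. When it holds, solutions of the nonlinear swing equations that start near an equilibrium converge, with estimates independent of the size and topology of the network, and suitably designed controllers reach an optimal power allocation. When it fails, no such estimates exist, and an arbitrarily small enlargement of the model class contains an unstable chain with at most twice as many buses as there are types. The dynamics need not be passive or differentiable. The condition allows up to twice the line strength allowed by the scale-free criterion of Pates and Mallada, and this factor is sharp.
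\end{abstract}

\section{Introduction}

As more loads and converters take part in primary frequency control, it becomes impractical to repeat a system-wide study whenever a device or a line is added. One would prefer requirements on individual buses that ensure stability however the buses are connected. Kasis, Devane and Lestas~\cite{KDL} showed that input strict passivity of the net supply at each bus is such a requirement for the nonlinear swing equations. They also gave steady state conditions under which the resulting allocation is optimal.

Passivity excludes many controllers with lags or high gains, and much work has gone into relaxing it. Local line susceptances are exploited in~\cite{Part2}, and secant and Popov-like conditions are derived in~\cite{ML}. Scalable tests for heterogeneous networks appear in~\cite{LV06,LV10,JK,KR,PV}. The closest result to ours is the criterion of Pates and Mallada~\cite{PM}, which certifies the linearized model for every network with a prescribed bound on the susceptance at each bus. It is presented there as essentially the best of its kind, but it uses the network only through a spectral bound. Recent work allows multivariable buses with bus-dependent multipliers~\cite{HL} and searches for multipliers by semidefinite programming~\cite{Gor}. These results give sufficient conditions. To our knowledge, the weakest possible condition has not been identified, even for the linearization of the model in~\cite{KDL}.

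In this paper we identify it. Buses are drawn, in any number and with any ratings, from a finite catalogue of types. A type consists of a linear model, a tolerance for nonlinear deviations from that model, and a bound on the connected susceptance. We give a condition on the catalogue that is necessary and sufficient for all the resulting networks to be uniformly stable. The proof of necessity shows that chains are the worst case, so meshes impose no further restriction. The proof of sufficiency treats the nonlinear network and gives a region of attraction that does not shrink with the number of buses.

Several ingredients have precedents. The frequency domain inequality behind sufficiency is a quadratic separation argument of the kind used in~\cite{LV10,KR,PV,HL}; on a chain it is related to the parabola theorems for continued fractions~\cite{Wall}. Multiplier tests are known to be exact when the links may contain arbitrary unitary operators~\cite{LCD}, and for the structured singular value of complex symmetric matrices~\cite{YK}. Complex symmetry matters here too, but our destabilizing networks must be built from ordinary transmission lines.

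Sections~\ref{s:not} and~\ref{s:pre} fix notation and define bus types. Section~\ref{s:form} describes the model and the condition, and Section~\ref{s:main} states the results. Sections~\ref{s:disc} and~\ref{s:ex} compare them with earlier work, and Section~\ref{s:con} concludes. Appendix~A contains the proofs. Appendix~B treats networks in which only certain types may be neighbours.

\section{Notation}\label{s:not}

The imaginary unit is $\ii$, and $\nu$ is the frequency variable of the Fourier transform $\hat q$. We write $\|q\|_T$ and $\|q\|$ for the $\mathcal L_2$-norms on $[0,T]$ and $[0,\infty)$. The stable proper real-rational transfer functions form the space $\mathcal{RH}_\infty$, with norm $\|\cdot\|_\infty$. A transfer function applied to a signal has zero initial state. An equilibrium value is written $q^*$, and $\tilde q=q-q^*$. Finally, $[q]_a^b$ is the projection of $q$ onto $[a,b]$.

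\section{Preliminaries}\label{s:pre}

The net power supply at bus $j$, per unit of its rating, is the output of a system driven by the local frequency,
\begin{equation}\label{supply}
\dot x_j=f_j(x_j,-\omega_j),\qquad s_j=g_j(x_j,-\omega_j),
\end{equation}
where $f_j$ and $g_j$ are locally Lipschitz. We describe such systems by the following data.

\begin{definition}
A \emph{type} $k$ consists of an inertia $M_k\ge0$, a nominal model $G_k\in\mathcal{RH}_\infty$, a tolerance $\delta_k\ge0$ and a capacity $\gamma_k>0$. If $M_k=0$ we require $G_k(\infty)>\delta_k$. A \emph{catalogue} is a list of types $k=1,\dots,m$.
\end{definition}

We put
\[
Y_k(s)=M_ks+G_k(s),\qquad y_k=\ii\nu\,Y_k(\ii\nu).
\]
A bus subscript on these quantities refers to the type of that bus.

\section{Problem formulation}\label{s:form}

\subsection{Network model}

Consider a connected graph with incidence matrix $A$. Bus $j$ has rating $\rho_j>0$, and line $\ell$ has susceptance $B_\ell>0$. As in~\cite{KDL}, lines are lossless, voltage magnitudes are constant, and
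\begin{subequations}\label{net}
\begin{align}
\dot\eta&=A^{T}\omega,\\
\rho_jM_j\dot\omega_j&=-p_j^L+\rho_js_j-(Ap)_j,\label{swing}\\
p_\ell&=B_\ell\sin\eta_\ell-p_\ell^{nom}.
\end{align}
\end{subequations}
Here $\eta$ contains the angle differences, $p$ the flows and $p^L$ a constant change in demand. Generator buses have $M_j>0$ and load buses have $M_j=0$. A \emph{chain} is a network whose graph is a path, possibly a single bus.

\subsection{Equilibria and admissible networks}

Fix an equilibrium $(\eta^*,\omega^*,x^*)$ of \eqref{supply}--\eqref{net}. All its bus frequencies are equal. Let
\[
w_\ell=B_\ell\cos\eta_\ell^*,\qquad L=A\diag(w_\ell)A^T .
\]

\begin{definition}
The network is \emph{$\eps$-admissible}, with constants $\beta,r>0$ and $\bar\eta<\pi/2$, if $|\eta^*_\ell|\le\bar\eta$ for all $\ell$ and every bus has a type for which the following hold.

(A1) The inertia in \eqref{swing} is that of the type, and $L_{jj}\le\rho_j\gamma_j$.

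(A2) Every solution of \eqref{supply} with continuous input and $|\tilde\omega_j|,|\tilde x_j|\le r$ on $[0,T]$ satisfies
\begin{align}
\|\tilde s_j+G_j\tilde\omega_j\|_T&\le(\delta_j+\eps)\|\tilde\omega_j\|_T+\beta|\tilde x_j(0)|,\label{cone}\\
|\tilde x_j(T)|+\|\tilde x_j\|_T&\le\beta\big(\|\tilde\omega_j\|_T+|\tilde x_j(0)|\big).\label{state}
\end{align}

(A3) At a load bus, \eqref{swing} determines $\tilde\omega_j$ as a $\beta$-Lipschitz function of $\tilde x_j$ and $(A\tilde p)_j/\rho_j$ when both have size at most $r$. This function vanishes at the origin.
\end{definition}

\begin{remark}
Suppose that $f_j,g_j$ are continuously differentiable and $\partial f_j/\partial x_j$ is Hurwitz at equilibrium. Take for $G_j$ the linearization from $-\omega_j$ to $s_j$. The remainder is $o(|\tilde x_j|+|\tilde\omega_j|)$, so (A2) holds with $\delta_j=0$ and any $\eps>0$ once $r$ is small. Positive tolerances accommodate deadbands and saturations. For instance, a static droop law with slopes in $[0,K]$ contributes $K/2$ to both $G_j$ and $\delta_j$.
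\end{remark}

We measure the distance from equilibrium by
\[
\E=\sum_j\rho_j\big(M_j\tilde\omega_j^2+|\tilde x_j|^2\big)+\sum_\ell w_\ell\tilde\eta_\ell^2 .
\]

\subsection{A decentralized condition}

\begin{condition}\label{cond}
(i) $|Y_k(s)|>\delta_k$ for all $k$ and all $\re s\ge0$.

(ii) For every $\nu>0$ there are $u_1,\dots,u_m\in\mathbb C$ such that
\begin{align}
\re\big((y_k+\gamma_k)u_k^2\big)-\nu\delta_k|u_k|^2&>\gamma_k&&\text{for all }k,\label{bus}\\
|\re(u_ku_l)|&\le1&&\text{for all }k,l,\label{pair}
\end{align}
where $k=l$ is included.
\end{condition}

Part (i) says that each bus is robustly stable in isolation. Part (ii) imposes no continuity or realizability requirement on the dependence of $u_k$ on $\nu$.

\begin{remark}
The condition can be checked bus by bus. An operator publishes sets $\mathcal U(\nu)\subset\mathbb C$ with $|\re(uu')|\le1$ for all $u,u'\in\mathcal U(\nu)$. Each bus then verifies (i), and verifies \eqref{bus} for some point of $\mathcal U(\nu)$, using only its own data.
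\end{remark}

\begin{remark}
At each $\nu$, part (ii) is equivalent to the second-order cone constraints
\begin{gather*}
\re\big((y_k+\gamma_k)c_k\big)-\nu\delta_k|c_k|>\gamma_ka_k,\\
|c_k+\bar c_l|^2\le4a_ka_l
\end{gather*}
in $c_k\in\mathbb C$ and $a_k>0$. In one direction take $c_k=u_k^2/|u_k|^2$ and $a_k=|u_k|^{-2}$. In the other take $u_k^2=c_k/a_k$ and use $2|c_kc_l|\le|c_k|^2+|c_l|^2$.
\end{remark}

\subsection{Optimal supply and load control}

Write $\rho_js_j=p_j^M-d_j^c-d_j^u$. The three terms are generation (absent at load buses), controllable demand and uncontrollable demand, and each is a continuous function of $(x_j,\omega_j)$. The problem considered in~\cite{KDL} is
\begin{equation}\label{oslc}
\begin{aligned}
\min\ &\sum_j\Big(C_j(p_j^M)+C_{dj}(d_j^c)+\int_0^{d_j^u}h_j^{-1}(z)\,dz\Big)\\
\text{s.t. }&\sum_j\big(p_j^M-d_j^c-d_j^u-p_j^L\big)=0,\\
&p_j^M\in[\underline p_j,\overline p_j],\qquad d_j^c\in[\underline d_j,\overline d_j].
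\end{aligned}
\end{equation}
The costs $C_j,C_{dj}$ are continuously differentiable and strictly convex. The function $h_j$ is the steady state characteristic of $d_j^u$, so that $d_j^{u,*}=h_j(\omega_j^*)$, and $h_j^{-1}$ has nonnegative derivative. By~\cite[Theorem~2]{KDL}, an equilibrium solves \eqref{oslc} if
\begin{equation}\label{droop}
p_j^{M,*}=\big[(C_j')^{-1}(-\omega_j^*)\big]_{\underline p_j}^{\overline p_j},\quad
d_j^{c,*}=\big[(C_{dj}')^{-1}(\omega_j^*)\big]_{\underline d_j}^{\overline d_j}.
\end{equation}

\section{Main results}\label{s:main}

The first two theorems show that Condition~\ref{cond} is sufficient and necessary for uniform stability. The third gives convergence to an optimal allocation. All three are proved in Appendix~A.

\begin{theorem}[Stability]\label{t:stab}
Let Condition~\ref{cond} hold. There is $\eps>0$, depending only on the catalogue, and for each $(\beta,r,\bar\eta)$ there are $c,C>0$, such that the following is true on every $\eps$-admissible network with these constants. If
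\begin{equation}\label{region}
\E(0)\le c\,\min_{j,\ell}\{\rho_j,w_\ell\},
\end{equation}
then the solution of \eqref{supply}--\eqref{net} exists for all $t\ge0$, satisfies
\begin{equation}\label{est}
\sup_{t\ge0}\E(t)+\int_0^\infty\sum_j\rho_j\tilde\omega_j^2\,dt\le C\,\E(0),
\end{equation}
and converges to an equilibrium with frequency $\omega^*$ and internal states $x^*$. If $\tilde\eta(0)$ lies in the range of $A^T$, then also $\eta\to\eta^*$.
\end{theorem}

\begin{theorem}[Necessity]\label{t:nec}
Let Condition~\ref{cond} fail. Consider chains of at most $2m$ buses with linear supply dynamics.

(a) For every $\eps>0$, some $\eps$-admissible chain of this kind has an unstable equilibrium, with an eigenvalue in the open right half-plane.

(b) There is a family of $0$-admissible chains of this kind, with common constants $(\beta,r,\bar\eta)$, for which no single $C$ makes \eqref{est} hold near all their equilibria.
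\end{theorem}

Consequently, the following three statements are equivalent:
\begin{enumerate}
\item Condition~\ref{cond} holds.
\item The conclusion of Theorem~\ref{t:stab} holds for all $0$-admissible networks.
\item For some $\eps>0$, no $\eps$-admissible chain of at most $2m$ buses with linear supply dynamics has an eigenvalue in the open right half-plane.
\end{enumerate}

\begin{theorem}[Convergence to optimality]\label{t:opt}
In the setting of Theorem~\ref{t:stab}, suppose also that \eqref{droop} holds. Then $(p^M,d^c,d^u)$ converges to a global minimizer of \eqref{oslc} along every solution that satisfies \eqref{region}.
\end{theorem}

\begin{remark}\label{r:unit}
The freedom to choose ratings is used to keep the unstable network small. Theorem~\ref{t:nec}(a) remains true with all $\rho_j=1$ if chains are replaced by networks of unrestricted size.
\end{remark}

\section{Discussion}\label{s:disc}

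Passivity corresponds to taking for $\mathcal U(\nu)$ the ray through $e^{-\ii\pi/4}$. On this ray the left side of \eqref{pair} vanishes, and \eqref{bus} holds for large $|u_k|$ exactly when $\re Y_k(\ii\nu)>\delta_k$. The next result connects this with the nonlinear hypothesis of~\cite{KDL}.

\begin{proposition}\label{p:pass}
Suppose that each system \eqref{supply} satisfies \eqref{state}, and that locally
\[
\dot V_j\le-\tilde\omega_j\tilde s_j-\alpha\tilde\omega_j^2
\]
for some $\alpha>0$ and a storage function with $0\le V_j\le\beta|\tilde x_j|^2$. Then \eqref{cone} holds with $\eps=0$, a constant $G_j>\delta_j$ and a possibly larger $\beta$. Condition~\ref{cond} holds for these types with arbitrary capacities.
\end{proposition}

For such buses, Theorem~\ref{t:stab} recovers~\cite[Theorem~1]{KDL} and adds the uniform region \eqref{region}. The theorem in~\cite{KDL} also covers degenerate cases outside our model class, such as dissipation that is flatter than quadratic or internal dynamics that are not exponentially stable. We make no claim about those.

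Now let all $\delta_k=0$. In our normalization, the criterion of~\cite[Theorem~1]{PM} requires at each $\nu$ that
\begin{equation}\label{pm}
\re\big[h\,(1+2\gamma_k/y_k)\big]>0\quad\text{for all }k
\end{equation}
for a common $h$ with $\re h\ge0$. It also requires $h$ to be the frequency response of a positive real function. We drop this last requirement, which can only favour that criterion.

\begin{proposition}\label{p:pm}
Let all $\delta_k=0$, let Condition~\ref{cond}(i) hold, and fix $\nu>0$.

(a) If \eqref{pm} is feasible, then \eqref{bus}--\eqref{pair} are feasible with all $u_k$ on an ellipse.

(b) If \eqref{bus}--\eqref{pair} are feasible with capacities $2\gamma_k$, then \eqref{pm} is feasible with capacities $\gamma_k$.
\end{proposition}

Thus Condition~\ref{cond} gains on \eqref{pm} by allowing sets $\mathcal U(\nu)$ other than ellipses. The gain in capacity is at most a factor of two. Section~\ref{s:ex} shows that this bound is sharp.

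Necessity is relative to the information contained in the catalogue. A particular network may be stable when Condition~\ref{cond} fails, and more detailed knowledge of a nonlinearity than \eqref{cone} may allow a weaker test. For smooth buses there is no loss of the second kind, since one can take $\delta_k=0$.

\section{An example with two types}\label{s:ex}

Let $\delta_1=\delta_2=0$. Type~1 is a damping load, with $Y_1=1$ and any capacity $\gamma_1$. Type~2 has capacity $\gamma\in(1,2)$ and
\[
Y_2(s)=\frac{(s+\zeta)(s^2+\zeta s+1)}{\zeta(1+\zeta s)^2},\qquad 0<\zeta\le1 .
\]
This model is chosen to be extremal. We show that Condition~\ref{cond} holds for small $\zeta$. Part (i) is clear.

For $0<\nu\le\frac12$ the phase of $Y_2(\ii\nu)$ is
\[
\arctan(\nu/\zeta)+\arg(1-\nu^2+\ii\zeta\nu)-2\arctan(\zeta\nu).
\]
The middle term lies in $[0,\frac43\zeta\nu]$, and $\frac43\zeta\nu<2\arctan(\zeta\nu)<\frac\pi2$. Hence $\re Y_2>0$, and the passivity ray can be used.

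For $\nu>\frac12$ take $u_1=\cosh\tau-\ii\sinh\tau$ with $\tau>0$ small. Then $u_1^2=1-\ii\sinh2\tau$, so \eqref{bus} holds for type~1. Since $u_1\to1$ as $\tau\to0$, it suffices to satisfy \eqref{bus} for type~2 with $|\re u_2|<1$ and $|\re u_2^2|\le1$. This is possible in two cases:
\begin{itemize}
\item if $|y_2|>2\gamma$, by a suitable $u_2$ with $|u_2|<1$;
\item if $\im y_2<-\gamma/2$, by $u_2=\theta(1+\ii)$ with $\theta<1$ close to~$1$.
\end{itemize}
With $\xi=(1-\nu^2)/\zeta$ we have
\[
y_2=\frac{\ii\nu(\ii\nu+\zeta)(\xi+\ii\nu)}{(1+\ii\zeta\nu)^2},\qquad|y_2|\ge\frac{|\xi|}5 .
\]
If $|\xi|>20$, the first case applies. On $|\xi|\le20$ we have $y_2\to-\xi-\ii$ uniformly as $\zeta\to0$, so the second case applies because $\gamma<2$.

In contrast, at $\xi=\gamma$ the point $2\gamma/y_2$ tends to $2\gamma(-\gamma+\ii)/(1+\gamma^2)$. This limit lies in the upper half-plane and has real part less than $-1$, because $\gamma>1$. For large $\gamma_1$, the convex hull of $0$, $2\gamma/y_2$ and $2\gamma_1/y_1=-2\ii\gamma_1/\nu$ therefore contains $-1$. This rules out \eqref{pm} for every $h$.

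Given $1<\gamma'<\gamma''<2$, we can thus choose $\zeta$ and $\gamma_1$ so that \eqref{pm} fails with capacities $(\gamma_1,\gamma')$, while Condition~\ref{cond} holds with both capacities multiplied by $\gamma''/\gamma'$. This ratio can be arbitrarily close to two.

\section{Conclusion}\label{s:con}

We have characterized the catalogues of generation and demand dynamics that give uniform stability on all networks with prescribed capacities. The same condition governs short linear chains and large nonlinear meshed networks, and it preserves convergence to an optimal allocation. The results are local and concern lossless lines with constant voltage magnitudes. The proof of necessity uses the fact that each bus has a scalar input and output, and we do not know an exact condition when voltage dynamics are included.

\section*{Appendix A\\Proofs of the main results}

We use the inner product $\sum_j\rho_j\bar v_jv_j'$ on bus vectors and $\sum_\ell w_\ell\bar\xi_\ell\xi_\ell'$ on line vectors, with the corresponding norms. Put $\nabla=A^T$. Its adjoint is $\nabla^*=\diag(\rho_j)^{-1}A\diag(w_\ell)$, and
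\[
K:=\nabla^*\nabla=\diag(\rho_j)^{-1}L .
\]
By (A1), the squared norm of $\nabla$ is at most $2\max_k\gamma_k$. We write $M$, $G$ and $Y$ for the diagonal matrices of bus data.

\begin{lemma}\label{l:freq}
Under Condition~\ref{cond} there are $\eps,\nu_0>0$ and measurable functions $X_k(\nu)$ of modulus one, equal to $1$ for $|\nu|\le\nu_0$, with the following property. On every network satisfying (A1), for all $\nu\ne0$ and all complex $v$,
\begin{equation}\label{key}
\re\Big\langle v,X\Big(Y(\ii\nu)+\frac K{\ii\nu}\Big)v\Big\rangle\ge\sum_j\rho_j(\delta_j+2\eps)|v_j|^2,
\end{equation}
where $X=\diag(X_j(\nu))$.
\end{lemma}

\emph{Proof:} By conjugation it suffices to treat $\nu>0$. We first find $u_k(\nu)$ satisfying \eqref{pair} and
\begin{equation}\label{margin}
\re\big((y_k+\gamma_k)u_k^2\big)-\gamma_k\ge\nu(\delta_k+2\eps)|u_k|^2
\end{equation}
with $\eps>0$ independent of $\nu$.

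On $[0,\infty)$ the function $Y_k$ is real, has no zero, and is eventually positive. Hence $Y_k(0)>\delta_k$, and $\re Y_k(\ii\nu)\ge\delta_k+3\eps$ on $(0,\nu_0]$ for small $\eps$ and $\nu_0$. On this interval let all $u_k$ equal a sufficiently large positive multiple of $e^{-\ii\pi/4}$.

For large $\nu$ choose $|u_k|=1$ with $y_ku_k^2>0$. The left side of \eqref{margin} is then at least $\nu|Y_k(\ii\nu)|-2\gamma_k$. This suffices for small $\eps$, because $|Y_k(\infty)|>\delta_k$.

The remaining frequencies lie in a compact interval. A solution of \eqref{bus}--\eqref{pair} remains a solution at nearby frequencies, so a finite cover gives a piecewise constant choice with a uniform margin.

Put $X_k=\ii u_k/\bar u_k$, which equals $1$ on $(0,\nu_0]$. Let
\[
U=\diag(u_j),\quad z=U^{-1}v,\quad\Lambda=\diag(\rho_jy_j)+L .
\]
The left side of \eqref{key} is $\nu^{-1}\re(\bar z^TU\Lambda Uz)$. The matrix $U\Lambda U$ is symmetric, so its Hermitian part is its entrywise real part. By \eqref{pair}, the off-diagonal entries of this real part have modulus at most $|L_{ij}|$. Therefore
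\begin{align}
\re(\bar z^TU\Lambda Uz)&\ge\sum_j\big[\rho_j\re(y_ju_j^2)-L_{jj}(1-\re u_j^2)\big]|z_j|^2\notag\\
&\ge\sum_j\rho_j\big[\re\big((y_j+\gamma_j)u_j^2\big)-\gamma_j\big]|z_j|^2.\label{dom}
\end{align}
The second inequality uses (A1) and $\re u_j^2\le1$. Now apply \eqref{margin}.\hfill\IEEEQED

\emph{Proof of Theorem~\ref{t:stab}:} Take $\eps$ from Lemma~\ref{l:freq}. Below, $C$ denotes constants that depend only on the catalogue and on $(\beta,r,\bar\eta)$.

\emph{Step 1: the linear network is stable.} By (i), $1/Y_k\in\mathcal{RH}_\infty$. Using minimal realizations, consider for $0<\kappa\le1$ the system
\begin{equation}\label{lin}
v=Y^{-1}(\psi-\kappa\nabla^*\xi),\qquad\dot\xi=\nabla v,
\end{equation}
with input $\psi$ and with $\xi$ in the range of $\nabla$.

Zero is not an eigenvalue. Indeed, a constant solution with $\psi=0$ has $\nabla v=0$ and $Y(0)v=-\kappa\nabla^*\xi$. Pairing with the all-ones vector and using $Y_j(0)>0$ gives $v=0$. Then $\xi=0$, and the remaining states vanish.

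Any other eigenvalue with $\re s\ge0$ makes $Y(s)+\kappa K/s$ singular. Lemma~\ref{l:freq}, applied to $\kappa L$, excludes imaginary $s$. For small $\kappa$ all $s\neq0$ with $\re s\ge0$ are excluded: near the origin the matrix has positive definite Hermitian part, and away from the origin $|Y_j|$ is bounded below and dominates $\kappa K/s$. By continuity of the eigenvalues in $\kappa$, \eqref{lin} is exponentially stable for $\kappa=1$.

\emph{Step 2: an energy bound.} Write $\tilde p_\ell=w_\ell F_\ell(\tilde\eta_\ell)$, where
\[
F_\ell(\xi)=\frac{\sin(\eta_\ell^*+\xi)-\sin\eta_\ell^*}{\cos\eta_\ell^*}=\xi+n_\ell(\xi).
\]
Then $n_\ell(0)=0$ and $|n_\ell'(\xi)|\le|\xi|/\cos\bar\eta$. The network equations become
\begin{equation}\label{dev}
M\dot{\tilde\omega}=\tilde s-\nabla^*F(\tilde\eta),\qquad\dot{\tilde\eta}=\nabla\tilde\omega .
\end{equation}
Suppose that
\begin{equation}\label{box}
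|\tilde\omega_j|,\ |\tilde x_j|,\ |\tilde\eta_\ell|\le\sigma\quad\text{on }[0,T].
\end{equation}
Here $\sigma\le1$ is small enough for (A2) and (A3) to apply and for $\frac12\le F_\ell'\le\frac32$ to hold. The constants $C$ will not depend on $\sigma$ or $T$.

Put $a=\E(0)^{1/2}$. By \eqref{dev},
\[
\frac d{dt}\Big(\tfrac12\langle\tilde\omega,M\tilde\omega\rangle+\sum_\ell w_\ell\int_0^{\tilde\eta_\ell}F_\ell\Big)=\langle\tilde\omega,\tilde s\rangle .
\]
By \eqref{cone}, $\|\tilde s\|_T\le C(\|\tilde\omega\|_T+a)$. Together with \eqref{state}, this gives
\begin{equation}\label{energy}
\sup_{t\le T}\E(t)+\|\tilde x\|_T^2\le C\big(\|\tilde\omega\|_T+a\big)^2 .
\end{equation}

\emph{Step 3: an $\mathcal L_2$ bound.} Let $\omega^0_j(t)=\tilde\omega_j(0)e^{-t}$ at generator buses and $\omega_j^0=0$ at load buses. Let $\eta^0(t)=\tilde\eta(0)+\nabla\int_0^t\omega^0$. On $[0,T]$ define
\[
\phi=\tilde s+G\tilde\omega-M\dot\omega^0-G\omega^0,\qquad q=\eta^0+n(\tilde\eta).
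\]
For $t>T$ set $\phi=0$ and $q(t)=q(T)e^{T-t}$.

Let $v$ be the response of \eqref{lin} to $\psi=\phi-\nabla^*q$, with $\kappa=1$ and zero initial state. By Step~1, $v\in\mathcal L_2$. By \eqref{dev} and uniqueness, $v=\tilde\omega-\omega^0$ on $[0,T]$.

Put $V=\|v\|+a$. Then $\|\tilde\omega\|_T\le CV$, and \eqref{energy} gives $|\tilde\eta|\le CV$ on $[0,T]$. On that interval $\dot q=\nabla\omega^0+n'(\tilde\eta)\nabla\tilde\omega$. Hence
\begin{equation}\label{q}
\sup_t|q(t)|+\|\dot q\|\le C(a+\sigma V).
\end{equation}

Apply \eqref{key} to $\hat v$ and integrate over $\nu$. By Plancherel's theorem,
\begin{equation}\label{split}
\sum_j\rho_j(\delta_j+2\eps)\|v_j\|^2\le\sum_j\rho_j\|v_j\|\|\phi_j\|+|I_1|+|I_2|,
\end{equation}
where
\begin{align*}
I_1&=\frac1{2\pi}\int\langle\hat v,(X-I)\nabla^*\hat q\rangle\,d\nu,\\
I_2&=\int_0^\infty\langle\nabla v,q\rangle\,dt .
\end{align*}
By \eqref{cone}, the sum on the right of \eqref{split} is at most
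\[
\sum_j\rho_j(\delta_j+\eps)\|v_j\|^2+CaV .
\]
In $I_1$ only $|\nu|>\nu_0$ contributes, and $\hat q=(q(0)+\hat{\dot q})/(\ii\nu)$. Thus \eqref{q} gives $|I_1|\le CV(a+\sigma V)$. The part of $I_2$ over $(T,\infty)$ obeys the same bound.

On $[0,T]$ we have $\nabla v=\dot{\tilde\eta}-\nabla\omega^0$, so the rest of $I_2$ equals
\[
\big[\langle\tilde\eta,\eta^0\rangle\big]_0^T-\int_0^T\langle\nabla\omega^0,\tilde\eta+q\rangle\,dt+\sum_\ell w_\ell\int_{\tilde\eta_\ell(0)}^{\tilde\eta_\ell(T)}n_\ell .
\]
The first two terms are bounded in modulus by $CaV$, and the last by $C\sigma V^2$.

It follows that $\eps\|v\|^2\le CV(a+\sigma V)$. Since $V^2\le2\|v\|^2+2aV$, we obtain $V\le C(a+\sigma V)$. Fix $\sigma$ so small that $C\sigma\le\frac12$. Then $V\le Ca$, and \eqref{energy} proves \eqref{est} on $[0,T]$.

\emph{Step 4: convergence.} Under \eqref{region}, the estimate just proved bounds $|\tilde x_j|$, $|\tilde\eta_\ell|$ and the generator frequency deviations by $C\sqrt c$. By (A1) and (A3) the same holds for the load frequency deviations. For small $c$, \eqref{box} therefore holds with $\sigma/2$ initially, and for as long as it holds with $\sigma$. So the solution is global, and \eqref{est} follows.

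The signals $\tilde\omega$ and $\tilde x$ are square integrable and uniformly continuous. By Barbalat's lemma they tend to zero, and hence so does $\tilde s$. By \eqref{dev}, $M\dot{\tilde\omega}$ is uniformly continuous, so it also tends to zero. Thus $\nabla^*F(\tilde\eta)\to0$.

Any two limit points $\xi,\xi'$ of $\tilde\eta$ differ by an element of the range of $\nabla$. Therefore $\langle\xi-\xi',F(\xi)-F(\xi')\rangle=0$, and $F_\ell'\ge\frac12$ gives $\xi=\xi'$. If $\tilde\eta(0)$ is in the range of $\nabla$, the same argument applies with $\xi'=0$.\hfill\IEEEQED

The proof of necessity rests on two lemmas. The first is the reason that chains suffice.

\begin{lemma}\label{l:forest}
Let $\mathcal P\subset\mathbb C$ be finite, with $\re(ab)\le1$ for all $a,b\in\mathcal P$, including $a=b$. Join distinct points $a,b$ when $\re(ab)=1$. The resulting graph has no cycle.
\end{lemma}

\emph{Proof:} We first show that a point $a$ does not lie in the closed cone spanned by two of its neighbours $b,b'$. Suppose that $a=xb+x'b'$ with $x,x'\ge0$. Then
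\[
1=\re(ab)=x\re b^2+x'\re(bb')\le x+x'=\re a^2\le1 .
\]
Hence $x+x'=1$. As $a\ne b'$, we have $x>0$, and so $\re b^2=\re a^2=\re(ab)=1$. The identity
\[
(\re ab)^2-\re a^2\,\re b^2=(\im\bar ab)^2
\]
shows that $b$ is a real multiple of $a$. Thus $b=a$, a contradiction.

Now let $(a_n)_{n\in\mathbb Z}$ run periodically around a cycle, and write $a_na_{n+1}=1+\ii\tau_n$. Since $a_{n+1}\ne a_{n-1}$, we have $\tau_n\ne\tau_{n-1}$. Moreover,
\begin{align*}
1\ge\re(a_{n-1}a_{n+2})&=\re\frac{(1+\ii\tau_{n-1})(1+\ii\tau_{n+1})}{1+\ii\tau_n}\\
&=1-\frac{(\tau_{n-1}-\tau_n)(\tau_{n+1}-\tau_n)}{1+\tau_n^2}.
\end{align*}
Hence the numbers
\[
\arg(a_{n+1}/a_{n-1})=\arctan\tau_n-\arctan\tau_{n-1}\in(-\pi,\pi)
\]
are nonzero and alternate in sign. After shifting the index, we may assume that the even-indexed points turn counterclockwise and the odd-indexed points turn clockwise.

Let $\theta_n\in(0,2\pi)$ be the counterclockwise angle from the even-indexed to the odd-indexed member of $\{a_n,a_{n+1}\}$. By the first paragraph, the turn from $a_{n-1}$ to $a_{n+1}$ does not meet the ray through $a_n$. Thus $\theta_n<\theta_{n-1}$ for all $n$, which contradicts periodicity.\hfill\IEEEQED

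\begin{lemma}\label{l:chain}
Suppose that Condition~\ref{cond}(i) holds and that (ii) fails at $\nu$. For every $\eps>0$ there are numbers
\[
y_k'=\ii\nu\big(Y_k(\ii\nu)+\zeta_k\big),\qquad|\zeta_k|\le\delta_k+\eps,
\]
and a chain of at most $2m$ buses satisfying (A1), for which $\diag(y_j')+K$ is singular.
\end{lemma}

\emph{Proof:} Choose $\delta_k'\in(\delta_k,\delta_k+\eps)$ with $\nu\delta_k'<|y_k|$ and $\nu\delta_k'\ne|\im y_k|$. We maximize $\kappa\in(0,1]$ over all $(\kappa,u)$ that satisfy \eqref{pair} and
\begin{equation}\label{eq}
\re\big((y_k+\kappa\gamma_k)u_k^2\big)-\nu\delta_k'|u_k|^2=\kappa\gamma_k\quad\text{for all }k.
\end{equation}

Small $\kappa$ is feasible: choose $u_k$ with $y_ku_k^2>0$ and $|u_k|^2=O(\kappa)$. The value $\kappa=1$ is infeasible, since it would give \eqref{bus}. The feasible $u$ are bounded. Indeed, if $|u_k|\to\infty$, then \eqref{pair} forces $u_k^2/|u_k|^2\to\pm\ii$ along a subsequence, and \eqref{eq} gives $|\im y_k|=\nu\delta'_k$. So the maximum is attained at some $\kappa\in(0,1)$, with all $u_k\ne0$.

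Write \eqref{pair} as $\sigma\re(u_ku_l)\le1$ for $\sigma=\pm1$. The Fritz John conditions~\cite{MF} give multipliers $\lambda_0\ge0$ for the objective, $\alpha_k\in\mathbb R$ for \eqref{eq}, and $\lambda^\sigma_{kl}=\lambda^\sigma_{lk}\ge0$ for \eqref{pair}. They are not all zero, and $\lambda^\sigma_{kl}>0$ only if $\sigma\re(u_ku_l)=1$. Set
\[
y_k'=y_k-\nu\delta_k'\,\bar u_k/u_k ,
\]
which has the required form and is nonzero. Stationarity in $u_k$ reads
\begin{equation}\label{fj}
\alpha_k(y_k'+\kappa\gamma_k)u_k=\sum_{l,\sigma}\lambda^\sigma_{kl}\,\sigma u_l .
\end{equation}
Multiplying by $u_k$, taking real parts and using \eqref{eq}, we get
\begin{equation}\label{mass}
\alpha_k\kappa\gamma_k=\sum_{l,\sigma}\lambda_{kl}^\sigma .
\end{equation}
Some $\lambda^\sigma_{kl}$ is positive. Otherwise all $\alpha_k$ would vanish, and stationarity in $\kappa$ would give $\lambda_0=0$.

Introduce $2m$ nodes $(k,\varsigma)$ with $\varsigma=\pm1$, and place $(k,\varsigma)$ at the point $\varsigma u_k$. Call $(k,\varsigma)$ and $(l,\varsigma\sigma)$ \emph{linked} if $\lambda_{kl}^\sigma>0$. Put $z_k=1+y_k'/(\kappa\gamma_k)$, so that $z_k\ne1$.

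Consider a node of type $k$ at a point $a$, and suppose that it has a link. All nodes linked to it lie on the line $\{b:\re(ab)=1\}$. By \eqref{fj} and \eqref{mass}, $z_ka$ is a convex combination of their points with positive weights. This has two consequences. First, one of these points differs from $a$. Second, for each such point $b$, either $z_ka=b$, or $z_ka$ lies strictly between $b$ and the point $b'$ of another linked node.

Start with two linked nodes at different points, and extend this sequence at both ends as follows. Let an end node be at $a$ and the node next to it at $b$. Stop at this end if $z_ka=b$, or if one can take $b'=a$. Otherwise append the node at $b'$. The points so obtained form a walk without backtracking in the graph of Lemma~\ref{l:forest}, with $\mathcal P=\{\pm u_k\}$. They are therefore distinct, and the process stops with points $v_1,\dots,v_n$, where $2\le n\le2m$.

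By construction,
\[
(z_j-1)v_j=\pi_j^-(v_{j-1}-v_j)+\pi_j^+(v_{j+1}-v_j).
\]
Here $\pi_1^-=\pi_n^+=0$, all other $\pi_j^\pm$ are positive, and $\pi_j^-+\pi_j^+\le1$. Choose the ratings recursively so that
\[
\rho_j\kappa\gamma_j\pi_j^+=\rho_{j+1}\kappa\gamma_{j+1}\pi_{j+1}^- ,
\]
and use this number as the weight of the line between $j$ and $j+1$. Then $L_{jj}\le\rho_j\kappa\gamma_j$ and $\rho_jy_j'v_j+(Lv)_j=0$ for all $j$.\hfill\IEEEQED

\emph{Proof of Theorem~\ref{t:nec}:} We take $p^L=0$, $p^{nom}=0$ and the zero equilibrium, so that $B_\ell=w_\ell$. The supply dynamics will be stable realizations of $s_j=-(G_j+\Delta_j)\omega_j$ with $\Delta_j\in\mathcal{RH}_\infty$. They satisfy (A2) and (A3) if $\|\Delta_j\|_\infty\le\delta_j+\eps$ and $\eps$ is small, which we may assume.

For $\nu>0$, every $\zeta\in\mathbb C$ is the value at $\ii\nu$ of a function in $\mathcal{RH}_\infty$ of norm $|\zeta|$. One can use a constant, or $\pm|\zeta|(b-s)/(b+s)$ with a suitable $b>0$.

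Suppose first that (i) holds and (ii) fails at $\nu$.

(a) Apply Lemma~\ref{l:chain} with $\eps/2$, and interpolate $\zeta_k$ by $\Delta_k$ as above. Let $s_0=\ii\nu+\mu$ with $\mu>0$. The number
\[
y_k'/s_0-Y_k(s_0)-\Delta_k(s_0)
\]
tends to zero with $\mu$. It is therefore the value at $s_0$ of a function $b_1+b_2/(s+1)$ with real coefficients that tend to zero with $\mu$. For small $\mu$, add this function to $\Delta_k$. The chain is then $\eps$-admissible, and $s_0(Y+\Delta)(s_0)+K$ is singular. So $s_0$ is an eigenvalue of its linearization.

(b) Apply Lemma~\ref{l:chain} along a sequence $\eps_n\to0$. On a subsequence, the list of types along the chain is fixed, the bounded matrices $K_n$ converge to some $K_\infty$, and each $\zeta_k$ converges to a number of modulus at most $\delta_k$. Interpolate these limits by fixed $\Delta_k$, and use them on every chain of the subsequence. These chains are $0$-admissible with common constants.

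The function $\det(s(Y+\Delta)(s)+K_\infty)$ vanishes at $\ii\nu$. It is not identically zero, as is seen by letting $s\to\infty$. By Hurwitz's theorem, the $n$th chain has an eigenvalue $s_n$ with $s_n\to\ii\nu$. The corresponding mode has $\tilde\omega=e^{s_nt}v$ and $\tilde\eta=\nabla\tilde\omega/s_n$. It satisfies $\E(0)\le C_1|v|^2$ with $C_1$ independent of $n$.

If \eqref{est} held with a common $C$, it would hold on each finite interval for the linearizations, by letting the initial deviation tend to zero. Applying it to the real and imaginary parts of the mode would give
\[
\int_0^Te^{2t\re s_n}\,dt\le CC_1\quad\text{for all }n\text{ and }T .
\]
Letting $n\to\infty$ gives $T\le CC_1$ for all $T$, which is false.

Finally, suppose that (i) fails for type $k$. If $Y_k$ has a zero in the open right half-plane, a single bus with $\Delta_k=0$ proves both claims. Otherwise, the maximum principle for $1/Y_k$ gives $|Y_k(\ii\nu)|\le\delta_k$ for some $\nu\ge0$. Choose $\Delta_k$ of norm at most $\delta_k$ with $\Delta_k(\ii\nu)=-Y_k(\ii\nu)$. A single bus then has an undamped mode, which proves (b). Moving this zero to $\ii\nu+\mu$ as above proves (a). When $\nu=0$, constant perturbations suffice for both steps.\hfill\IEEEQED

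\emph{Proof of Remark~\ref{r:unit}:} In Lemma~\ref{l:chain}, multiply all ratings and weights by a large number $Q$. Replace bus $j$ by $N_j=\lceil Q\rho_j\rceil$ buses of rating one. Replace each line by a complete bipartite graph with equal weights and the same total weight. Then (A1) still holds. Copying the entries of $v$ gives a null vector, with $y_j'$ replaced by $y_j'Q\rho_j/N_j$. This change tends to zero as $Q\to\infty$, so the proof of Theorem~\ref{t:nec}(a) applies.\hfill\IEEEQED

\emph{Proof of Theorem~\ref{t:opt}:} By Theorem~\ref{t:stab} and continuity, the three outputs converge to their equilibrium values. These are optimal by \eqref{droop} and~\cite[Theorem~2]{KDL}.\hfill\IEEEQED

\emph{Proof of Proposition~\ref{p:pass}:} The Lipschitz property of $g_j$ and \eqref{state} give $\|\tilde s_j\|_T^2\le b(\|\tilde\omega_j\|_T^2+|\tilde x_j(0)|^2)$ for some $b$. Integrating the passivity inequality, we obtain for every constant $G_j>0$
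\begin{align*}
\|\tilde s_j+G_j\tilde\omega_j\|_T^2\le{}&(G_j^2-2\alpha G_j+b)\|\tilde\omega_j\|_T^2\\
&+(b+2\beta G_j)|\tilde x_j(0)|^2 .
\end{align*}
For large $G_j$ take $\delta_j=(G_j^2-2\alpha G_j+b)^{1/2}<G_j$. Then $\re Y_j>\delta_j$ on the closed right half-plane. This gives (i), and the ray through $e^{-\ii\pi/4}$ gives (ii).\hfill\IEEEQED

\emph{Proof of Proposition~\ref{p:pm}:} (a) After a small perturbation and a rescaling, $h=1+\ii\lambda$. Then \eqref{pm} reads $|y_k+\gamma_kh|>\gamma_k|h|$. Choose $u_k$ on the ellipse
\[
|h||u|^2+\lambda\im u^2=1
\]
so that $(y_k+\gamma_kh)u_k^2>0$. Then
\[
\re\big((y_k+\gamma_k)u_k^2\big)=|y_k+\gamma_kh||u_k|^2+\gamma_k\lambda\im u_k^2>\gamma_k .
\]
In real coordinates the ellipse is $u^TSu=1$ and $\re(uu')=u^TJu'$, where
\[
S=\begin{pmatrix}|h|&\lambda\\ \lambda&|h|\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Since $JS^{-1}J=S$, the Cauchy--Schwarz inequality gives \eqref{pair}.

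(b) If \eqref{pm} is infeasible, then by separation $-1$ lies in the convex hull of $0$ and the points $2\gamma_k/y_k$. The leftmost real point of this polygon lies on an edge. Rescaling that point gives
\[
-1=a/y_k+b/y_l,\qquad 0<a\le2\gamma_k,\quad0\le b\le2\gamma_l ,
\]
for some $k,l$. If $b>0$, join buses of types $k,l$ and ratings $1/a,1/b$ by a line of weight one. If $b=0$, join two buses of type $k$ and rating one by a line of weight $a/2$. In both cases (A1) holds for the doubled capacities and $\Lambda$ is singular. This contradicts \eqref{dom} and \eqref{bus}.\hfill\IEEEQED

\section*{Appendix B\\Extension to restricted neighbours}

Let $\mathcal A$ be a symmetric set of pairs of types in which every type occurs. Suppose that lines may join only pairs in $\mathcal A$. We weaken \eqref{pair} to
\begin{equation}\label{pairA}
\re u_k^2\le1\ \text{ for all }k,\qquad|\re(u_ku_l)|\le1\ \text{ for }(k,l)\in\mathcal A .
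\end{equation}
If each bus of a given network is taken as its own type, this is a test with one bus inequality, one bound on $\re u_k^2$ per bus, and one inequality per line.

\begin{theorem}
For networks that respect $\mathcal A$, Theorems~\ref{t:stab}--\ref{t:opt} hold with \eqref{pairA} in place of \eqref{pair}. In Theorem~\ref{t:nec}, chains are replaced by networks of at most $2m$ buses.
\end{theorem}

\emph{Proof:} The derivation of \eqref{dom} uses only \eqref{pairA}, so sufficiency is unchanged. For necessity we must replace Lemma~\ref{l:chain}.

Fix a small $\varrho>0$. Maximize $\kappa\in(0,1]$ subject to \eqref{eq} and
\[
\sigma\re(u_ku_l)+\varrho|u_k||u_l|\le1 .
\]
The last constraint is imposed for $(k,l)\in\mathcal A$ with $\sigma=\pm1$, and for $k=l$ with $\sigma=1$. As before, small $\kappa$ is feasible and $\kappa=1$ is not. When $\kappa$ is bounded away from zero, \eqref{eq} bounds every $|u_l|$ below. The new constraints then bound every $|u_k|$ above, so the maximum is attained.

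The Fritz John conditions give \eqref{fj} with $\sigma u_l$ replaced by $\sigma u_l+\varrho|u_l|\bar u_k/|u_k|$. Identity \eqref{mass} follows as before, and some $\alpha_k$ is positive.

For each $k$ with $\alpha_k>0$, take two buses $(k,\pm1)$ of type $k$ and rating $\alpha_k$. Join $(k,\varsigma)$ to $(l,\varsigma\sigma)$ with weight $\lambda^\sigma_{kl}$, omitting loops. This graph respects $\mathcal A$, and it satisfies (A1) by \eqref{mass}. The vector $v_{(k,\varsigma)}=\varsigma u_k$ obeys
\[
\max_j\big|y_j'v_j+(Kv)_j\big|\le\varrho\,\max_k\gamma_k\,\max_j|v_j| .
\]
The matrix $\diag(y_j')+K$ has order at most $2m$, and its entries are bounded independently of $\varrho$. Hence its determinant is $O(\varrho)$, and one of its eigenvalues tends to zero with $\varrho$. Subtract that eigenvalue from every $y_k'$. For small $\varrho$ the bounds $|\zeta_k|\le\delta_k+\eps$ are preserved, and the matrix becomes singular on some connected component. The proof of Theorem~\ref{t:nec} now applies to this component.\hfill\IEEEQED

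\end{document}
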